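\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\fp}{\varphi}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Boxb}{\overline{\square}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Rigidity of generalized K\"ahler-Ricci solitons]{A Liouville theorem and rigidity of generalized K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
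We give a short proof of the theorem of Apostolov, Streets and Ustinovskiy that compact log-nondegenerate generalized K\"ahler-Ricci solitons are rigid in their generalized K\"ahler class. The Ricci potential of such a soliton is locally a sum of two functions, one pluriharmonic for each complex structure. We show that a globally smooth function of this form is constant, and rigidity follows by differentiating once. The proof uses no functional, and removes the hypothesis of torus invariance.
\end{abstract}


\maketitle

\section{Introduction}

The steady generalized Ricci soliton equations for a metric $g$, a closed three-form $H$ and a function $f$ on a manifold $M$ are
\begin{equation}\label{eq:soliton}
\Rc-\tfrac14H^2+\N^2f=0,\qquad d^*H+i_{\N f}H=0.
\end{equation}
We consider solutions arising from a \emph{generalized K\"ahler} (GK) structure \cite{GHR,Gu}. This means that there are $g$-orthogonal complex structures $I$ and $J$ whose fundamental forms satisfy $d^c_I\omega_I=H=-d^c_J\omega_J$. Such a solution is a \emph{generalized K\"ahler-Ricci soliton} (GKRS). Compact solitons with $I=\pm J$ are Ricci-flat K\"ahler manifolds, and Calabi \cite{Ca} proved that a K\"ahler class contains at most one. Non-K\"ahler examples exist on all diagonal Hopf surfaces \cite{SU1}.

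A GK structure is \emph{log-nondegenerate} if its Poisson tensor $\sigma=\frac12[I,J]g^{-1}$ is invertible on a dense set. Its \emph{generalized K\"ahler class} is then obtained by fixing $\sigma$ and $J$ and moving $I$ by $\sigma$-Hamiltonian flows (Definition~\ref{def:class}). Apostolov, Streets and Ustinovskiy \cite[Theorem~1.1]{ASU} proved that a path of compact log-nondegenerate GKRS in one class is constant, provided the Hamiltonians are invariant under the torus $G$ generated by the initial soliton vector fields. They construct weighted volume forms along the $G$-invariant class, show that an associated one-form is closed, and integrate it to a functional on the universal cover. They then identify its critical points with solitons and compute its second variation.

We give a direct proof, which also dispenses with the torus.

\begin{thm}[Rigidity of solitons]\label{thm:main}
Let $(g_t,I_t,J)$, $t\in[0,\tau)$, be a smooth path of log-nondegenerate GKRS on a compact manifold $M$, lying in one generalized K\"ahler class. Then $(g_t,I_t,J)=(g_0,I_0,J)$ for all $t$.
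\end{thm}

The soliton vector fields may a priori depend on $t$. To describe the argument, say that a function \emph{splits} if, near each point of some dense open set, it is the sum of an $I$-pluriharmonic function and a $J$-pluriharmonic function. There are three steps.
\begin{enumerate}
\item The Ricci potential $\Phi$ of a soliton splits. It is singular where $\sigma$ degenerates.
\item Differentiating this along a path with Hamiltonian $\fp$ shows that the drift Laplacian $\Delta_f\fp$ splits. This function is smooth on all of $M$.
\item On a compact soliton, a smooth function which splits is constant. Hence $\Delta_f\fp$ is constant, and so is $\fp$.
\end{enumerate}

The first step is known, and we include its short proof. The potential $\Phi$ and the formula for its differential come from Apostolov-Streets \cite{AS}. Streets-Ustinovskiy \cite{SU2} used that formula to express the four-dimensional soliton equation through Hamiltonian potentials, and the symmetries needed in higher dimensions are in \cite[Prop.~4.6]{ASU}; see also \cite[\S2.1]{ABSU}. A torus-invariant form of the third step, phrased with vector fields, is \cite[Lemma~6.8]{ASU}, where it is deduced \emph{from} the rigidity theorem. The new point here is that it has an elementary proof without invariance, so that the implication can be reversed.

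\begin{rmk}
Among later results, \cite{AFSU} proves uniqueness in the GK class for generalized Calabi-Yau structures, which turn out to be K\"ahler. In \cite{ASU2} a uniqueness theorem is obtained for structures of constant generalized scalar curvature joined by a smooth geodesic. Zhang and Zhou \cite{ZZ} have classified compact steady pluriclosed solitons on surfaces, by a Bochner argument special to that dimension. Like \cite[Theorem~1.1]{ASU}, Theorem~\ref{thm:main} holds in all dimensions and concerns paths of solitons. We do not reprove the surface classification of \cite{ASU}, but Corollary~\ref{cor:fields} supplies the one step of it which depends on rigidity.
\end{rmk}

\section{Background}

Let $(M^{2n},g,I,J)$ be a connected GK manifold. We identify a bilinear form $B$ with the map $Y\mapsto B(Y,\cdot)$, so that $\omega_I=gI$, and we set $d^c_Iu=-du\circ I$. A function with $dd^c_Iu=0$ is \emph{$I$-pluriharmonic}. If it is real then it is locally $a+\bar a$ with $a$ holomorphic, and if it is defined on all of a compact $M$ then it is constant. A vector field preserving $I$ maps local $I$-holomorphic functions to $I$-holomorphic functions.

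The Lee form is defined by $d\omega_I^{n-1}=\theta_I\wedge\omega_I^{n-1}$. For a vector field $Z$, expanding $\LL_Z\omega_I^n=n\,d(i_Z\omega_I\wedge\omega_I^{n-1})$ gives
\begin{equation}\label{eq:div}
\divg Z=\theta_I(Z)+\tfrac12\tr\big(\omega_I^{-1}\,d(i_Z\omega_I)\big).
\end{equation}
The same notation and facts apply to $J$.

Let $U$ be the open set where $\sigma$ is invertible, and on $U$ put $\Omega=\sigma^{-1}=2g[I,J]^{-1}$. Since $[I,J]$ is skew and anticommutes with $I$ and $J$, the tensors $\Omega$, $\Omega I$, $\Omega J$ are two-forms, and $\Omega(IY,Z)=\Omega(Y,IZ)$. These three forms are closed, because $\sigma$ is the real part of a holomorphic Poisson tensor for each of $I$ and $J$ \cite{AGG,Hi}. As $[I,J]=(I-J)(I+J)=-(I+J)(I-J)$, we obtain symplectic forms on $U$,
\begin{equation}\label{eq:F}
F_\pm=\Omega J\mp\Omega I=-2g(I\pm J)^{-1},\qquad F_+^{-1}+F_-^{-1}=\omega_I^{-1}.
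\end{equation}
The \emph{Ricci potential} is $\Phi=\log|F_+^n/F_-^n|\in C^\infty(U,\R)$.

\begin{lemma}\label{lm:pluri}
If a vector field $Y$ preserves $\sigma$ and $I$, then each of $\Omega Y$ and $\Omega IY$ is, locally on $U$, the differential of an $I$-pluriharmonic function. The same holds with $J$ in place of $I$.
\end{lemma}

\begin{proof}
The field $Y$ preserves the closed forms $\Omega$ and $\Omega I$, so both one-forms are closed by Cartan's formula. Composition with $I$ interchanges them up to sign, so their local primitives are $dd^c_I$-closed.
\end{proof}

\section{Hamiltonian flow construction}

For $\fp\in C^\infty(M,\R)$ write $X_\fp=-\sigma(d\fp)$. A dot denotes $\partial/\partial t$.

\begin{defn}\label{def:class}
A smooth path $(g_t,I_t,J)$ of log-nondegenerate GK structures \emph{lies in one generalized K\"ahler class} if there are functions $\fp=\fp_t\in C^\infty(M,\R)$ such that
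\begin{equation}\label{eq:flow}
\dot\sigma=0,\qquad \dot I=\LL_{X_\fp}I.
\end{equation}
\end{defn}

These are the equations of the flow construction; see \cite{GS} and \cite[\S3]{ASU}. The paths in the invariant class $\mathcal M^G$ of \cite{ASU} are those for which every $\fp_t$ is $G$-invariant. Along any path \eqref{eq:flow}, the set $U$ and the form $\Omega$ are fixed.

\begin{lemma}\label{lm:variation}
Along a path \eqref{eq:flow} one has $\dot\Phi=-\frac12\tr(\omega_I^{-1}dd^c_I\fp)$ on $U$.
\end{lemma}

\begin{proof}
Since $\Omega X_\fp=-d\fp$, we have $\LL_{X_\fp}\Omega=0$ and $\Omega IX_\fp=d^c_I\fp$. Thus $\Omega\dot I=\LL_{X_\fp}(\Omega I)=dd^c_I\fp$, and $\dot F_\pm=\mp dd^c_I\fp$. Now use $\partial_t\log|F_\pm^n|=\frac12\tr(F_\pm^{-1}\dot F_\pm)$ and \eqref{eq:F}.
\end{proof}

\section{Generalized K\"ahler-Ricci solitons}

Let $(M,g,I,J)$ be a GKRS with potential $f$. Its \emph{soliton vector fields} are
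\[
X_I=\tfrac12I(\theta_I^\sharp-\N f),\qquad X_J=\tfrac12J(\theta_J^\sharp-\N f).
\]
Let $\divg_fZ=\divg Z-Zf$ be the divergence with respect to $e^{-f}dV_g$, and let $\Delta_f=\divg_f\N$. Taking $Z=I\N u$ and $Z=\N u$ in \eqref{eq:div} gives
\begin{align}
\divg_f(I\N u)&=-2X_Iu,\label{eq:X}\\
\Delta_fu&=\tfrac12\tr(\omega_I^{-1}dd^c_Iu)-2(IX_I)u,\label{eq:Lap}
\end{align}
and likewise for $J$.

We quote three local facts. Let $\N^I$ and $\N^J$ be the Bismut connections. They are metric, preserve $I$ and $J$ respectively, and have opposite torsion forms, equal to $H$ up to sign. Write $R^I(Y,Z,V,W)=g(R^I_{Y,Z}V,W)$, and in an orthonormal frame set
\[
\Rc^I(Y,Z)=\sum_i R^I(e_i,Y,Z,e_i),\qquad \rho_I(Y,Z)=\tfrac12\sum_i R^I(Y,Z,e_i,Ie_i).
\]
\begin{enumerate}
\item[(a)] On a GKRS, $X_I$ preserves $g$ and $I$, and $X_J$ preserves $g$ and $J$ \cite[Prop.~4.1]{SU2}.
\item[(b)] Since $dH=0$, one has $\rho_I(Y,Z)=\Rc^I(Y,IZ)+(\N^I_Y\theta_I)(IZ)$ \cite[\S3]{IP}.
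\item[(c)] Since $dH=0$, one has $R^I(Y,Z,V,W)=R^J(V,W,Y,Z)$ \cite[Theorem~1.6]{Bi}.
\end{enumerate}

\begin{lemma}\label{lm:sym}
On a GKRS, each of $X_I$ and $X_J$ preserves $g$, $I$ and $J$, and hence $\sigma$.
\end{lemma}

\begin{proof}
By (a) and the symmetry between $I$ and $J$, it suffices to show that $\LL_{X_I}J=0$. The equations \eqref{eq:soliton} say that the symmetric and skew parts of $\Rc^I+\N^Idf$ vanish. So (b) becomes $\rho_I=-2gA$, where $AY=\N^I_YX_I$. By (c) and $\N^JJ=0$ the form $\rho_I$ is $J$-invariant, so $A$ commutes with $J$. Since the two torsions are opposite, $[X_I,Y]=\N^J_{X_I}Y-AY$, and both operators on the right commute with $J$.
\end{proof}

The next identity is \cite[Lemma~3.8]{AS} in different notation. Our proof reads \eqref{eq:X} as saying that $X_I\pm X_J$ are modular vector fields \cite{We} of the Poisson tensors $F_\pm^{-1}$, a viewpoint taken in \cite{ASU2}.

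\begin{lemma}\label{lm:dPhi}
On $U$ one has $d\Phi=-2\Omega IX_I+2\Omega JX_J$.
\end{lemma}

\begin{proof}
Define $\psi_\pm$ by $e^{-f}dV_g=e^{\psi_\pm}|F_\pm^n|$, so that $\Phi=\psi_--\psi_+$. For any function $u$, the field $Z_u=\frac12(I\pm J)\N u$ satisfies $F_\pm Z_u=-du$, and therefore preserves $F_\pm^n$. By \eqref{eq:X},
\[
-(X_I\pm X_J)u=\divg_fZ_u=Z_u\psi_\pm=-Z_{\psi_\pm}u.
\]
Hence $X_I\pm X_J=Z_{\psi_\pm}$, that is, $F_\pm(X_I\pm X_J)=-d\psi_\pm$. Subtracting these two equations gives $d\Phi=(F_+-F_-)X_I+(F_++F_-)X_J$, which is the claim by \eqref{eq:F}.
\end{proof}

\section{Rigidity of solitons}

\begin{prop}[Liouville theorem]\label{prop:liouville}
On a compact GKRS, every $u\in C^\infty(M,\R)$ which splits is constant.
\end{prop}

\begin{proof}
On complex-valued functions consider the operator
\[
\square w=\divg_f(\N w-\ii I\N w)=\Delta_fw+2\ii X_Iw
\]
and its conjugate $\Boxb=\Delta_f-2\ii X_I$. The vector field $\N w-\ii I\N w$ vanishes exactly when $w$ is $I$-holomorphic. If $\square w$ is constant on $M$, then it is zero, being a divergence. Hence
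\[
0=-\int_M\bar w\,\square w\,e^{-f}dV_g=\tfrac12\int_M|\N w-\ii I\N w|^2e^{-f}dV_g,
\]
so $w$ is holomorphic and therefore constant. By conjugation the same conclusion holds if $\Boxb w$ is constant. It thus suffices to show that $\square\Boxb u$ is constant.

Near each point of a dense open set, write $u=a+\bar a+b+\bar b$, where $a$ is $I$-holomorphic and $b$ is $J$-holomorphic. By \eqref{eq:Lap} and its analogue for $J$,
\[
\Delta_fa=-2\ii X_Ia,\qquad \Delta_fb=-2\ii X_Jb.
\]
The first identity gives $\Boxb(a+\bar a)=-4\ii X_Ia$. This is $I$-holomorphic because $X_I$ preserves $I$, so it is annihilated by $\square$.

Since $X_I$ and $X_J$ preserve $J$, the second identity shows that both $\Delta_f$ and $X_I$ map $J$-holomorphic functions to $J$-holomorphic functions. Being real operators, they do the same for $J$-antiholomorphic functions. Therefore
\[
\square\Boxb u=\square\Boxb b+\square\Boxb\,\bar b
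\]
is $J$-pluriharmonic on a dense open set. It is smooth on $M$, so it is $J$-pluriharmonic everywhere, and hence constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The trace of the first equation in \eqref{eq:soliton} expresses $\Delta_{g_t}f_t$ in terms of $g_t$ and $H_t$. So, once normalized to have mean zero, $f_t$ depends smoothly on $t$, and so do the soliton vector fields.

Fix a ball in $U$. By Lemmas~\ref{lm:pluri}, \ref{lm:sym} and~\ref{lm:dPhi}, on this ball and at every time we have
\[
\Phi=p+q,\qquad dp=-2\Omega IX_I,\qquad dd^c_Ip=0,\qquad dd^c_Jq=0.
\]
Requiring $p$ to vanish at the center makes $p$ and $q$ smooth in $t$.

Since $J$ is fixed, $\dot q$ is $J$-pluriharmonic. By \eqref{eq:flow}, the derivation $\partial_t-\LL_{X_\fp}$ annihilates $I$. Applying it to $dd^c_Ip=0$ shows that $\dot p-X_\fp p$ is $I$-pluriharmonic. Moreover,
\[
X_\fp p=2\Omega(X_\fp,IX_I)=-2(IX_I)\fp.
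\]
Lemma~\ref{lm:variation} and \eqref{eq:Lap} now give
\[
(\dot p-X_\fp p)+\dot q=\dot\Phi+2(IX_I)\fp=-\Delta_f\fp.
\]
As $U$ is dense, the smooth function $\Delta_f\fp$ splits, and so it is constant by Proposition~\ref{prop:liouville}. By the maximum principle $\fp$ is constant on $M$ at each time. Hence $\dot I=0$. Finally, $g=\frac12\Omega[I,J]$ is independent of $t$ on $U$, and thus on $M$.
\end{proof}

Rigidity enters the classification of solitons on Hopf surfaces in \cite{ASU} only through Lemma~6.8 of that paper. That lemma, without its invariance hypothesis, follows at once from the Liouville theorem.

\begin{cor}\label{cor:fields}
On a compact log-nondegenerate GKRS, let $Y_I$ be a vector field preserving $\sigma$ and $I$, and let $Y_J$ be one preserving $\sigma$ and $J$. If $Y_J-Y_I=X_u$ for some $u\in C^\infty(M,\R)$, then $Y_I=Y_J$.
\end{cor}

\begin{proof}
On $U$ we have $du=\Omega Y_I-\Omega Y_J$, so $u$ splits by Lemma~\ref{lm:pluri}. By Proposition~\ref{prop:liouville} it is constant.
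\end{proof}

\end{document}
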